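# A short proof that heat flow on a non-Euclidean Minkowski space is not Wasserstein contractive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohta and Sturm proved that the heat flow of a Minkowski norm satisfies no exponential bound in the reverse quadratic Wasserstein distance, unless the norm comes from an inner product. We give a short proof directly from the weak form of the heat equation, using one explicit pair of test functions. It treats all dimensions, and both symmetric and nonsymmetric norms, at once. It also applies unchanged to every $L^p$-Wasserstein distance with $1\le p<\infty$.

## 1. Statement and background

### Setting

We write $x\cdot y$, $|x|$ and $D$ for the Euclidean inner product, norm and derivative. Integrals are over $\mathbb R^n$ unless indicated, and $\|\cdot\|_2$ is the $L^2$ norm.

As in [OS12], a *Minkowski norm* is a positively $1$-homogeneous function $F:\mathbb R^n\to[0,\infty)$ such that $Q=F^2/2$ is twice differentiable away from $0$, with $\lambda I\le D^2Q\le\Lambda I$ for some $\lambda,\Lambda>0$. We do not assume $F(-x)=F(x)$.

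By homogeneity, $Q$ is $C^1$ on $\mathbb R^n$. The mean value theorem gives
$$(DQ(x)-DQ(y))\cdot(x-y)\ge\lambda|x-y|^2 .$$
So $DQ$ is injective and $Q$ is convex. Hence $F$, the gauge of the convex set $\{Q\le 1/2\}$, is convex too. The map $DQ$ is onto because $Q(x)-\xi\cdot x$ attains its minimum for every $\xi$.

The *Legendre map* $A=(DQ)^{-1}$ is positively $1$-homogeneous, has $A(0)=0$, and satisfies
$$
(A(\xi)-A(\eta))\cdot(\xi-\eta)\ \ge\ \lambda\,|A(\xi)-A(\eta)|^2 . \tag{1}
$$
In particular, $A$ is Lipschitz. If $A$ is linear, then $F(x)^2=x\cdot DQ(x)$ is a quadratic form, so $F$ comes from an inner product.

The heat equation of $F$ is $\partial_tu=\operatorname{div}A(Du)$. The *heat flow* from $u_0\in H^1(\mathbb R^n)$ is the unique $L^2$-continuous curve $(u_t)_{t\ge0}$ starting at $u_0$ that lies in $L^2(0,T;H^1)\cap H^1(0,T;L^2)$ for all $T$ and satisfies, for almost every $t$,
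$$
\int\varphi\,\partial_tu_t=-\int D\varphi\cdot A(Du_t)\qquad\text{for all }\varphi\in H^1(\mathbb R^n). \tag{2}
$$
Existence and uniqueness are standard, since this is the $L^2$ gradient flow of a convex energy; see [Br] or [OS09, Theorem 3.4]. We quote nothing else about the flow.

For a Minkowski norm $N$, an exponent $1\le p<\infty$ and probability densities $u,v$, put
$$
W(u,v)=\inf_\pi\Big(\iint N(y-x)^p\,d\pi(x,y)\Big)^{1/p},
$$
where $\pi$ runs over the couplings of $u\,dx$ and $v\,dy$.

**Theorem.** *Suppose that $F$ does not come from an inner product, and fix $N$ and $p$ as above. For every $K\in\mathbb R$ there are probability densities $u_0,v_0\in C_c^\infty(\mathbb R^n)$ whose heat flows consist of probability densities with all moments finite and satisfy*
$$
W(u_t,v_t)>e^{-Kt}\,W(u_0,v_0)\qquad\text{for all sufficiently small }t>0 .
$$

For $p=2$ and $N(x)=F(-x)$, $W$ is the reverse $L^2$-Wasserstein distance. This case gives the theorem of Ohta and Sturm [OS12, Theorem 1.1] under its original hypotheses.

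### Previous work

The only earlier proof I know is the original one, which is still the source cited in recent work such as [La]. It has two parts.

- **The analytic part** [OS12, §5] identifies heat flow with the Wasserstein gradient flow of the entropy. It then proves a first variation formula for $W_2$ along two solutions, and deduces that contraction is equivalent to "skew convexity" of the entropy. It uses Gaussian heat kernel bounds, $C^{1,\alpha}$ regularity, existence and uniqueness of optimal maps, and the superposition principle.
- **The geometric part** [OS12, §6] disproves skew convexity. It characterizes ellipses by their circumscribed triangles, with separate arguments for symmetric and nonsymmetric norms. A cut-off construction then passes from the plane to higher dimensions.

A related characterization of inner products, by convexity of the entropy at Wasserstein barycenters, is due to Han and Liu [HL]. It rests on a different hypothesis.

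### What is new

I keep the shape of the Ohta–Sturm example: take a density $f$ with $\int A(Df)\ne0$, concentrate it away from the origin, and compare it with a dilate. Both parts of their proof are replaced.

- The first variation formula is replaced by an explicit lower bound for $W^p$ that is exact at $t=0$. The bound comes from two compactly supported Kantorovich potentials, so it can be differentiated using (2). Neither the entropy nor any of the analytic tools listed above is needed.
- The plane geometry and the passage to higher dimensions are replaced by one observation: if $\int A(Df)$ always vanishes, then $A$ is harmonic, hence linear. This is an instance of the classical fact that null Lagrangians depending only on the gradient of a scalar function are affine (see [BCO]). We prove the case we need.

The extension to all $p$ and $N$, which is not in [OS12], takes no extra work.

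The idea is that $-\int A(Df)$ is the initial velocity of the centre of mass of the flow from $f$. Shrinking $f$ by a factor $\varepsilon$ multiplies this velocity by $1/\varepsilon$. Two small bumps of different sizes can therefore drift apart arbitrarily fast.

## 2. A density that drifts

**Lemma 1.** *If $A$ is not linear, there is a probability density $f\in C_c^\infty(\mathbb R^n)$ with $\int A(Df)\ne0$.*

*Proof.* Suppose not. By homogeneity, $\int A(Df)=0$ for every nonnegative $f\in C_c^\infty(\mathbb R^n)$. Choose such an $f$ equal to $1+|x|^2/2$ on the open unit ball $B$, so that $Df(x)=x$ there. For $\varphi\in C_c^\infty(B)$ and small $s>0$, the function $f+s\varphi$ is also nonnegative. Subtracting the identities for $f+s\varphi$ and $f$ gives
$$
\int_B\frac{A(x+sD\varphi(x))-A(x)}{s}\,dx=0 .
$$
Since $A$ is Lipschitz, it is differentiable almost everywhere, and the integrand is bounded uniformly in $s$. Letting $s\to0$ gives $\int_B DA_i\cdot D\varphi=0$ for each component $A_i$ of $A$.

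Thus $A$ is weakly harmonic in $B$, and so smooth there by Weyl's lemma. By homogeneity,
$$A(\xi)=\lim_{s\downarrow0}A(s\xi)/s=DA(0)\,\xi\qquad\text{for all }\xi .$$
So $A$ is linear, a contradiction. ∎

## 3. Two energy estimates

The first estimate says that, for smooth data, (2) also holds at $t=0$.

**Lemma 2.** *If $u_0\in C_c^\infty(\mathbb R^n)$ and $\varphi\in H^1(\mathbb R^n)$, then*
$$
\frac{d}{dt}\Big|_{t=0+}\int\varphi\,u_t=-\int D\varphi\cdot A(Du_0).
$$

*Proof.* The field $A(Du_0)$ is Lipschitz with compact support, so $g=\operatorname{div}A(Du_0)$ lies in $L^2$. By (1), and by (2) tested with $u_t-u_0$,
$$
\begin{aligned}
\lambda\|A(Du_t)-A(Du_0)\|_2^2
&\le\int\big(A(Du_t)-A(Du_0)\big)\cdot D(u_t-u_0)\\
&=-\frac12\frac d{dt}\|u_t-u_0\|_2^2+\int g\,(u_t-u_0)
\end{aligned}
$$
for almost every $t$. Average over $t\in(0,\tau)$. The first term on the right has nonpositive average. The average of the second tends to $0$ as $\tau\downarrow0$, because $u_t\to u_0$ in $L^2$. Hence
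$$\frac1\tau\int_0^\tau\|A(Du_t)-A(Du_0)\|_2^2\,dt\to0 .$$
By (2) and the Cauchy–Schwarz inequality,
$$
\frac1\tau\int\varphi\,(u_\tau-u_0)=-\frac1\tau\int_0^\tau\!\!\int D\varphi\cdot A(Du_t)\,dx\,dt\ \longrightarrow\ -\int D\varphi\cdot A(Du_0).\qquad∎
$$

The second estimate only ensures that $W(u_t,v_t)$ is defined. The fact is known (compare [OS12, Lemma 5.3]). We prove it without heat kernel bounds, by the usual exponential weight argument of Gaffney and Davies.

**Lemma 3.** *If $u_0\in C_c^\infty(\mathbb R^n)$ is a probability density, then each $u_t$ is a probability density with all moments finite.*

*Proof.* Put $a_t=A(Du_t)$. By (1), $a_t\cdot Du_t\ge\lambda|a_t|^2$. Testing (2) with $\min(u_t,0)$ shows that $\|\min(u_t,0)\|_2^2$ is nonincreasing, so $u_t\ge0$.

Next let $w=e^{\min(|x|,r)}$ and test (2) with $w^2u_t$. Since $|Dw|\le w$,
$$
\frac d{dt}\int w^2u_t^2\le\int w^2\big(-2\lambda|a_t|^2+4u_t|a_t|\big)\le-\lambda\int w^2|a_t|^2+\frac4\lambda\int w^2u_t^2 .
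$$
Applying Gronwall's inequality and letting $r\to\infty$ gives
$$
\|e^{|x|}u_T\|_2^2+\lambda\int_0^T\|e^{|x|}a_t\|_2^2\,dt\le e^{4T/\lambda}\,\|e^{|x|}u_0\|_2^2<\infty .
$$
By Cauchy–Schwarz, $u_T$ is integrable with all moments finite, and $a\in L^1((0,T)\times\mathbb R^n)$.

Finally, take $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi(0)=1$. By (2),
$$
\Big|\int\chi(x/r)\,(u_T-u_0)\,dx\Big|\le\frac{\sup|D\chi|}{r}\int_0^T\!\!\int|a_t|\,dx\,dt .
$$
Letting $r\to\infty$ gives $\int u_T=1$. ∎

## 4. Proof of the theorem

**The initial data.** Since $F$ does not come from an inner product, $A$ is not linear. Take $f$ from Lemma 1 and set
$$
z=\int A(Df)\neq0,\qquad u_0(x)=\varepsilon^{-n}f\Big(\frac{x-z}{\varepsilon}\Big),\qquad v_0(y)=2^{-n}u_0(y/2).
$$
Here $\varepsilon>0$ is small enough that $0\notin\operatorname{supp}u_0$. By Lemma 3, $u_t$ and $v_t$ are probability densities with all moments finite.

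**A lower bound that is exact at $t=0$.** The cost $c=N^p$ is nonnegative, convex and $C^1$ away from $0$, and it tends to infinity at infinity. Since $y/2$ is the midpoint of $x$ and $y-x$,
$$
2c(y/2)-c(x)\le c(y-x). \tag{3}
$$
Choose $R>2\max_{\operatorname{supp}u_0}c$ and define
$$
\varphi(y)=\min\{2c(y/2)-R,\ 0\},\qquad\psi(x)=\min\{c(x)-R,\ 0\}.
$$
These functions are Lipschitz with compact support, so they lie in $H^1$. They satisfy
$$\varphi(y)-\psi(x)\le c(y-x)\qquad\text{for all }x,y.$$
Indeed, if $\psi(x)=0$ the left side is nonpositive, and otherwise the inequality follows from (3). Integrating against an arbitrary coupling gives
$$
h(t):=\int\varphi\,v_t-\int\psi\,u_t\ \le\ W(u_t,v_t)^p. \tag{4}
$$

By the choice of $R$, we have $\psi=c-R$ near $\operatorname{supp}u_0$, and $\varphi(y)=2c(y/2)-R$ near $\operatorname{supp}v_0$. Therefore
$$h(0)=2\int c\,u_0-\int c\,u_0=\int c\,u_0 .$$
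This is the cost of the coupling $y=2x$. Together with (4), it shows that
$$
h(0)=W(u_0,v_0)^p. \tag{5}
$$

**The derivative at $t=0$.** We have $Dv_0(2x)=2^{-n-1}Du_0(x)$. Lemma 2, the homogeneity of $A$ and the substitution $y=2x$ give
$$
\begin{aligned}
h'(0+)&=-\int Dc(y/2)\cdot A(Dv_0(y))\,dy+\int Dc(x)\cdot A(Du_0(x))\,dx\\
&=\frac12\int Dc(x)\cdot A(Du_0(x))\,dx\\
&=\frac1{2\varepsilon}\int Dc(z+\varepsilon x)\cdot A(Df(x))\,dx .
\end{aligned}
$$
Let $\varepsilon\to0$. By the definition of $z$ and Euler's identity for the $p$-homogeneous function $c$,
$$
2\varepsilon\,h'(0+)\to Dc(z)\cdot z=p\,c(z)>0,\qquad\text{while}\qquad h(0)\to c(z).
$$
Given $K$, we can therefore fix $\varepsilon$ so that $h'(0+)>-pK\,h(0)$. Then (4) and (5) give, for all sufficiently small $t>0$,
$$
W(u_t,v_t)^p\ \ge\ h(t)\ >\ e^{-pKt}h(0)\ =\ e^{-pKt}\,W(u_0,v_0)^p .\qquad∎
$$
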